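\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}\newcommand{\z}{\mathfrak z}
\newcommand{\J}{\mathcal J}\newcommand{\Lie}{\mathcal L}\newcommand{\F}{\mathcal F}
\newcommand{\del}{\partial}\newcommand{\delbar}{\overline\partial}
\DeclareMathOperator{\imm}{im}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}

\title{Generalized Bott-Chern cohomology of solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

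\begin{document}

\begin{abstract}
We construct a finite-dimensional complex of forms computing the generalized Dolbeault, Bott-Chern, and Aeppli cohomologies of left-invariant generalized complex structures, possibly twisted by an invariant closed $3$-form. It works on every nilmanifold, on every almost Abelian solvmanifold, and, for structures of type at most one, on every solvmanifold. The bound on the type is optimal. We also prove, for left-invariant structures, Cavalcanti's conjecture that tori are the only nilmanifolds satisfying the $dd^{\J}$-Lemma, and we exhibit a solvmanifold satisfying the $dd^{\J}$-Lemma whose third Betti number is odd.
\end{abstract}

\maketitle

\section*{Introduction}

A generalized complex structure $\J$ on a manifold $X$, \cite{gualtieri}, gives a $\Z$-grading of the complex differential forms and a splitting $d=\del+\delbar$. Besides the generalized Dolbeault cohomologies $GH_{\del}$ and $GH_{\delbar}$, one then has the \emph{generalized Bott-Chern} and \emph{Aeppli cohomologies}
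$$GH^\bullet_{BC}(X):=\frac{\ker\del\cap\ker\delbar}{\imm\del\delbar}\qquad\text{and}\qquad GH^\bullet_A(X):=\frac{\ker\del\delbar}{\imm\del+\imm\delbar}.$$
Complex structures have maximal type and give the classical groups. Symplectic structures have type $0$ and give the groups of L.-S. Tseng and S.-T. Yau, \cite{tseng-yau, cavalcanti-jgp}.

Let $X=\Gamma\backslash G$ be a \emph{solvmanifold}: $G$ is a connected simply-connected solvable Lie group, with Lie algebra $\g$, and $\Gamma$ is a lattice. We are concerned with reducing the computation of these groups, for left-invariant $\J$, to linear algebra.

The two extreme types have been treated separately. D. Angella and H. Kasuya gave finite-dimensional models for a class of symplectic solvmanifolds in \cite{ak-sympl}, and for some classes of complex solvmanifolds in \cite{ak-cplx}. Recently K. Hasegawa, L. Sillari, and A. Tomassini proved that invariant forms suffice on every complex nilmanifold, \cite{hst}. For intermediate types, the known comparison results rely on a fibration with compact symplectic fibres over a complex base, together with a hypothesis on the Dolbeault cohomology of the base: see \cite{ack} for nilmanifolds and \cite{accm} for almost Abelian solvmanifolds. In general there is no such fibration, since the symplectic leaves need not be closed.

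In \eqref{eq:model} we define an explicit finite set $\Sigma$ of unitary characters of $G$, trivial on $\Gamma$, and the sub-complex $B_\Gamma=\bigoplus_{\chi\in\Sigma}\chi\cdot\wedge^\bullet\g^*_\C$. Our main result is the following.

\smallskip\noindent{\bfseries Theorem (see Theorem \ref{thm:main} and Corollary \ref{cor:cases}).}
{\itshape Let $\Gamma\backslash G$ be a solvmanifold with a left-invariant generalized complex structure $\J$, twisted by a left-invariant closed $3$-form. Suppose that $G$ is nilpotent, or that $G$ is almost Abelian, or that $\J$ has type at most $1$. Then $B_\Gamma$ computes the generalized Dolbeault, Bott-Chern, and Aeppli cohomologies. If $G$ is nilpotent, then $B_\Gamma=\wedge^\bullet\g^*_\C$.}
\smallskip

The three cases are instances of a single condition on $(\g,\J)$, which does not involve the lattice, and the general statement allows local systems. Some condition is necessary: for one structure of type $2$ in dimension $6$, the dimension of $GH_{\delbar}$ is unbounded as the lattice varies, see Example \ref{ex:sharp}. Nevertheless, on \emph{every} solvmanifold with a left-invariant complex structure, the $\del\delbar$-Lemma can be tested on $B_\Gamma$, see Corollary \ref{cor:complex}.

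The idea of twisting invariant forms by characters is due to Kasuya, \cite{kasuya-mz, kasuya-jdg}. Small denominator estimates were used for the Dolbeault cohomology of Oeljeklaus-Toma manifolds in \cite{otiman-toma}. Unlike \cite{hst}, we use no uniformization of the universal cover. We expand forms in Fourier series along a rational central series of the nilradical, and we invert a null-homotopic Lie derivative on the non-trivial modes by a Laplace transform.

We then consider the $dd^\J$-Lemma. Its symplectic and complex versions, namely the Hard Lefschetz Condition and the $\del\delbar$-Lemma, have two consequences in common. They exclude non-toral nilmanifolds, \cite{benson-gordon, hasegawa}, and they force the odd-degree Betti numbers to be even. G.~R. Cavalcanti conjectured in \cite{cavalcanti-thesis} that the first one holds for all types, and proved the corresponding statement for invariant generalized K\"ahler structures in \cite{cavalcanti-formality}. We show that the first consequence extends, for left-invariant structures, and that the second does not.

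\smallskip\noindent{\bfseries Theorem (see Theorem \ref{thm:torus} and Example \ref{ex:odd}).}
{\itshape A nilmanifold with a left-invariant generalized complex structure satisfying the $dd^\J$-Lemma is a torus. There is a $14$-dimensional generalized complex solvmanifold satisfying the $dd^\J$-Lemma and having $b_3=19$.}

\section{Preliminaries and notations}

\subsection{Bi-differential complexes}
Let $(C^\bullet,\del,\delbar)$ be a bounded $\Z$-graded vector space with anti-commuting differentials of degrees $1$ and $-1$. We denote its cohomologies by $GH_\sharp(C)$, for $\sharp\in\{dR,\del,\delbar,BC,A\}$, where $dR$ refers to $\del+\delbar$. We say that $C$ satisfies the \emph{$dd^\J$-Lemma} if
$$\imm\del\cap\ker\delbar=\imm\del\delbar=\imm\delbar\cap\ker\del.$$
A direct sum has this property if and only if each summand has it. The next fact is standard, compare \cite[Corollary 1.3]{ak-sympl}.

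\begin{lem}\label{lem:acyclic}
If $GH_\del(C)=GH_{\delbar}(C)=0$, then $GH_\sharp(C)=0$ for every $\sharp$, and $C$ satisfies the $dd^\J$-Lemma.
\end{lem}

\begin{proof}
Let $x\in C^k$ with $\del x=\delbar x=0$, and write $x=\delbar y$. Both differentials kill $\del y\in C^{k+2}$, so $\del y=\del\delbar z$ by descending induction on $k$. Then $y-\delbar z=\del w$ and $x=\delbar\del w$. This gives $GH_{BC}(C)=0$ and the $dd^\J$-Lemma. If $\del\delbar x=0$, it follows that $\delbar x=\delbar\del w$ for some $w$, so $x\in\imm\del+\imm\delbar$. Finally, the component of lowest degree of a $(\del+\delbar)$-closed element is $\delbar$-exact, so the components can be removed one at a time.
\end{proof}

\subsection{Left-invariant generalized complex structures}
We refer to \cite{gualtieri, ack} for the following facts. Let $X=\Gamma\backslash G$ be a solvmanifold of dimension $2n$, and let $H\in\wedge^3\g^*$ be closed. Fix a finite-dimensional complex representation $(V,\rho)$ of $G$. Put $S:=\wedge^\bullet\g_\C^*$, and consider the twisted forms
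$$\mathcal A:=C^\infty(X)\otimes S\otimes V,\qquad D:=d+H\wedge{}+\rho_*\wedge{}.$$

The space $\mathfrak d:=\g\oplus\g^*$ acts on forms by $(Y+\xi)\cdot\sigma=\iota_Y\sigma+\xi\wedge\sigma$. For $u=Y+\xi\in\mathfrak d_\C$, consider the graded commutator
\begin{equation}\label{eq:lie}
\Lie_u:=[D,u\cdot]=\Lie^0_Y+\rho_*(Y)+(d\xi+\iota_YH)\wedge{},
\end{equation}
where $\Lie^0$ is the usual Lie derivative. The Courant bracket, given by $[\Lie_u,v\cdot]=[u,v]\cdot$, makes $\mathfrak d$ a Lie algebra. It is an extension of $\g$ by the co-adjoint module $\g^*$, and we denote the projection by $a\colon\mathfrak d\to\g$.

A \emph{left-invariant generalized complex structure} is a complex structure $\J$ on $\mathfrak d$, orthogonal for the duality pairing, whose $i$-eigenspace $L\subset\mathfrak d_\C$ is a sub-algebra. The sub-algebra $E:=a(L)$ satisfies $E+\overline E=\g_\C$, and its annihilator is $E^\perp=L\cap\g^*_\C$. The \emph{type} of $\J$ is $\dim_\C E^\perp$. We call $\alpha\in\g^*$ \emph{transverse} if $\J\alpha\in\g^*$. Equivalently, $\alpha$ vanishes on $E\cap\g$, the tangent space to the symplectic leaves. The transverse forms are a complex vector space whose dimension is the type.

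The elements of $S$ killed by $L$ form a line $K=\C\varphi$, and $S$ is graded by $S^{n-k}:=\wedge^k\overline L\cdot K$. With respect to the induced grading of $\mathcal A$, one has $D=\del+\delbar$, with $\del$ and $\delbar$ of degrees $1$ and $-1$. Elements of $L$ and of $\overline L$ act with degrees $1$ and $-1$. Replacing $\J$ by $-\J$ exchanges $\del$ with $\delbar$, and $E$ with $\overline E$.

The complex $(\mathcal A,\delbar)$ is elliptic. Identifying $\overline L$ with $L^*$, it is a Chevalley-Eilenberg complex:
\begin{equation}\label{eq:ce}
(\mathcal A^{n-\bullet},\delbar)\;\simeq\;C^\bullet\big(L;\,C^\infty(X)\otimes K\otimes V\big).
\end{equation}
Here $u\in L$ acts on $C^\infty(X)$ as the vector field $a(u)$, on $V$ by $\rho_*(a(u))$, and on $K$ by $[d+H\wedge{},u\cdot]$.

For $u\in L$, the operator $\Lie_u$ is the sum of $[\delbar,u\cdot]$, of degree $0$, and $[\del,u\cdot]$, of degree $2$. Moreover, the last term in \eqref{eq:lie} raises the ordinary degree of forms. Hence, for any character $\chi\colon G\to U(1)$ trivial on $\Gamma$,
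\begin{equation}\label{eq:eigen}
\text{the eigenvalues of }[\delbar,u\cdot]\text{ on }\chi\cdot S\otimes V\text{ are }(\chi_*+\mu)(a(u)),
\end{equation}
where $\mu$ ranges over the set $\mathcal W$ of the weights of the solvable Lie algebra $\g$ on $S\otimes V$.

\section{Generalized cohomologies for solvmanifolds}

\subsection{The finite-dimensional sub-complex}
Define
\begin{equation}\label{eq:model}
\begin{gathered}
\Sigma:=\left\{\chi\in\mathrm{Hom}(G,U(1))\;:\;\chi|_\Gamma=1,\ \ \chi_*+\mu\in E^\perp\cup\overline E{}^\perp\text{ for some }\mu\in\mathcal W\right\},\\
B_\Gamma:=\bigoplus_{\chi\in\Sigma}\chi\cdot S\otimes V.
\end{gathered}
\end{equation}
The form $\chi_*$ is purely imaginary, so it is determined by its restriction to $E$, or to $\overline E$. Hence $\Sigma$ has at most $2\,\#\mathcal W$ elements, and $\dim B_\Gamma$ is bounded independently of $\Gamma$.

If a closed subspace of $L^2(X)$ is invariant under right translations, then the orthogonal projection onto it preserves smooth functions and commutes with left-invariant vector fields. It therefore commutes with $\del$ and $\delbar$. In particular, $S\otimes V$ and $B_\Gamma$ are direct summands of the bi-differential complex $\mathcal A$.

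Let $R\subseteq\g^*$ be the span of the real and imaginary parts of the weights of $\g$ on $\g_\C\oplus V$. It consists of closed forms.

\begin{defi}\label{def:adm}
We call $(\J,V)$ \emph{admissible} if there are an ideal $\cc\subseteq[\g,\g]$ of $\g$ and an element $A\in\g$ such that:
\begin{enumerate}
\item $\J\alpha$ vanishes on $\cc$ for every transverse $\alpha\in R$;
\item all the eigenvalues of $\ad_A$ on $[\g,\g]/\cc$ have positive real part.
\end{enumerate}
\end{defi}

The second condition is empty for $\cc=[\g,\g]$. Thus $(\J,V)$ is admissible whenever
\begin{equation}\label{eq:closed}
d\J\alpha=0\quad\text{for every transverse }\alpha\in R.
\end{equation}

\begin{thm}\label{thm:main}
Let $\Gamma\backslash G$ be a solvmanifold with a left-invariant $H$-twisted generalized complex structure $\J$, and let $V$ be a representation of $G$. Suppose that $(\J,V)$ is admissible. Then, for $\sharp\in\{dR,\del,\delbar,BC,A\}$, the inclusion induces an isomorphism
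$$GH_\sharp(B_\Gamma)\stackrel{\simeq}{\to}GH_\sharp(\mathcal A).$$
Moreover, $\mathcal A$ satisfies the $dd^\J$-Lemma if and only if $B_\Gamma$ does.
\end{thm}

In the rest of this section we fix $\cc$ and $A$ as in Definition \ref{def:adm}, and we prove the theorem.

\subsection{An ideal of $L$}
Let $\n$ be the nilradical of $\g$, and let $\n_0$ be the common kernel of the forms in $R$. Then $[\g,\g]\subseteq\n_0\subseteq\n$, and
$$L_0:=\{u\in L\;:\;a(u)\in\n_0\otimes\C\}$$
is an ideal of $L$.

\begin{lem}\label{lem:ideal}
Every $u\in L_0$ acts nilpotently on $\wedge^\bullet L_0^*\otimes K\otimes V$. For every $Z\in\cc$, there are $Y\in\n_0$ and $u\in L_0$ such that $a(u)=Z+iY$.
\end{lem}

\begin{proof}
For $u\in L_0$, the element $a(u)$ acts nilpotently on $\g_\C$, on $\g_\C^*$, and on $V$. Hence $\ad_u$ is nilpotent on $\mathfrak d_\C$. By \eqref{eq:lie}, the operator $[d+H\wedge{},u\cdot]$ is nilpotent on $S$, so it is zero on $K$. This proves the first claim.

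Let $\beta\in\g^*$ vanish on the real parts of the elements of $E\cap(\n_0\otimes\C)$. Then $\beta$ vanishes on this complex subspace, so $\beta=\theta+r$ with $\theta\in E^\perp$ and $r\in R\otimes\C$. Write $\theta=\theta_1+i\theta_2$. Since $\beta$ is real, $\theta_2\in R$. Since $\J\theta=i\theta$, we have $\J\theta_2=\theta_1$, so $\theta_2$ is transverse. Thus $\beta=\J\theta_2+\mathrm{Re}\,r$ vanishes on $\cc$. The second claim follows by duality.
\end{proof}

\subsection{Small denominators}
Let $N:=\exp\n$. By results of Mostow and Malcev, \cite[Chapters II and III]{raghunathan}, the image of $\Gamma$ is a lattice in the vector group $G/N$, and $\Gamma$ intersects each term of the lower central series of $N$ in a lattice. Set
$$\m_0:=\n,\qquad\m_1:=[\n,\n]+\sum_{\gamma\in\Gamma}(\Ad_\gamma-1)\n,\qquad\m_2:=[\n,\n],\qquad\m_{j+1}:=[\n,\m_j]\quad(j\ge2).$$
The group $G$ acts on $\n/[\n,\n]$ through the Abelian group $G/N$, and $\Gamma$ preserves the image of $\Gamma\cap N$. Hence $\m_1$ is an ideal of $\g$ and is rational in $\n$. Also, $\m_1\subseteq[\g,\g]$.

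Thus each $M_j:=\exp\m_j$ is normal in $G$, and $\Gamma\cap M_j$ maps onto a lattice in $Q_j:=\m_j/\m_{j+1}\simeq M_j/M_{j+1}$. The group $N$ acts trivially on every $Q_j$, and $\Gamma$ acts trivially on $Q_0$.

Let $\Lambda_j\subset Q_j^*$ be the set of the linear forms taking values in $2\pi\Z$ on that lattice. Let $\z_j\subseteq Q_j$ be the image of $\cc\cap\m_j$, which is $G$-invariant. Fix Euclidean norms. For $\ell\in\Lambda_j$ and $g\in G$, put
$$\ell_g:=\ell\circ\Ad_g\in Q_j^*,\qquad\xi_\ell(g):=\ell_g|_{\z_j}\in\z_j^*.$$
We call a $\Gamma$-invariant set $\Lambda\subseteq\Lambda_j\setminus\{0\}$ \emph{Diophantine} if there are $c,k>0$ such that
\begin{equation}\label{eq:dioph}
|\xi_\ell(g)|\ge c\,|\ell_g|^{-k}\qquad\text{for all }\ell\in\Lambda,\ g\in G.
\end{equation}

\begin{lem}\label{lem:dioph}
For $j\ge1$, the set $\Lambda_j\setminus\{0\}$ is Diophantine. If $\ell\in\Lambda_0$ does not vanish on $[\g,\g]$, then $\{\ell\}$ is Diophantine.
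\end{lem}

\begin{proof}
The logarithms of the moduli of the eigenvalues of $\Ad_g$ on $[\g,\g]/\cc$ are linear functions on $G/N$. By admissibility, they are all positive on a non-empty open cone, and this cone meets the image of $\Gamma$. So we can choose $\gamma\in\Gamma$ such that all the eigenvalues of $\Ad_\gamma$ on $[\g,\g]/\cc$ have modulus greater than $1$.

Let $j\ge1$. Then $Q_j/\z_j$ is a sub-quotient of $[\g,\g]/\cc$. Hence the powers of the map $T\ell:=\ell\circ\Ad_\gamma^{-1}$, which preserves $\Lambda_j$, decay exponentially on $\z_j^\perp$. Decompose $\ell\in\Lambda_j\setminus\{0\}$ orthogonally with respect to $\z_j^\perp$. For all $m\geq0$ we get
$$c_0\le|T^m\ell|\le C\left(e^{-b_1m}|\ell|+e^{b_2m}|\xi_\ell(1)|\right),$$
with positive constants independent of $\ell$ and $m$. Taking the least $m$ such that $Ce^{-b_1m}|\ell|\le c_0/2$ gives \eqref{eq:dioph} at $g=1$, with $k=b_2/b_1$. The estimate for all $g$ follows, since $G$ is the product of $\Gamma$ and a compact set.

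Let $j=0$. The space $[\g,\g]/(\cc+\m_1)$ is a quotient of $[\g,\g]/\cc$ on which $\Ad_\gamma$ is the identity, so it is zero. Hence $\z_0$ is the image of $[\g,\g]$. If $\ell$ does not vanish there, then $\xi_\ell$ has no zeros. Both $\xi_\ell(g)$ and $\ell_g$ descend to the compact manifold $X$, and \eqref{eq:dioph} follows.
\end{proof}

\subsection{Vanishing of the cohomology of the non-trivial modes}
We regard functions on $X$ as left-$\Gamma$-invariant functions on $G$. If $f\in C^\infty(X)$ is invariant under $M_{j+1}$, then $m\mapsto f(mg)$ is a function on the torus $M_j/(\Gamma\cap M_j)M_{j+1}$. Its Fourier expansion gives $f=\sum_{\ell\in\Lambda_j}f_\ell$, where $f_\ell\in C^\infty(G)$ and
\begin{equation}\label{eq:equiv}
f_\ell(mg)=e^{i\ell(m)}f_\ell(g),\qquad f_\ell(\gamma g)=f_{\ell\circ\Ad_\gamma}(g)\qquad(m\in M_j,\ \gamma\in\Gamma).
\end{equation}
Taking Fourier coefficients commutes with left-invariant differential operators, and
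$$Zf_\ell(g)=i\,\ell_g(Z)f_\ell(g)\qquad\text{for }Z\in\m_j.$$
Since $|f_\ell|\le\sup|f|$, we deduce that
\begin{equation}\label{eq:decay}
\sup_{\ell,\,g}\;|\ell_g|^p\,|Pf_\ell(g)|<\infty
\end{equation}
for every $p\ge0$ and every left-invariant differential operator $P$. Conversely, if a family of smooth functions satisfies \eqref{eq:equiv} and \eqref{eq:decay}, then its sum converges with all derivatives on compact sets, and defines an element of $C^\infty(X)$.

For a $\Gamma$-invariant set $\Lambda\subseteq\Lambda_j$, let $\F_\Lambda$ be the space of the $M_{j+1}$-invariant $f\in C^\infty(X)$ such that $f_\ell=0$ for $\ell\notin\Lambda$. It is invariant under right translations.

\begin{prop}\label{prop:vanish}
If $\Lambda$ is Diophantine, then $H^\bullet(L;\F_\Lambda\otimes K\otimes V)=0$.
\end{prop}

\begin{proof}
By the Hochschild-Serre spectral sequence of the ideal $L_0$, \cite{hs}, it is enough to prove that $H^\bullet(L_0;\F_\Lambda\otimes K\otimes V)=0$.

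\smallskip\noindent\texttt{Step 1} -- \emph{Localization in cones.}
Choose a finite smooth partition of unity $\{\psi_r\}$ on $\z_j^*\setminus\{0\}$, homogeneous of degree $0$, and elements $Z_r\in\cc\cap\m_j$ such that
$$\xi(Z_r)\ge|\xi|\qquad\text{for }\xi\in\mathrm{supp}\,\psi_r.$$
Let $\F_r\subseteq\F_\Lambda$ consist of the $f$ such that $f_\ell(g)=0$ whenever $\xi_\ell(g)\notin\mathrm{supp}\,\psi_r$. Define
$$(\Psi_rf)_\ell(g):=\psi_r(\xi_\ell(g))\,f_\ell(g).$$
This preserves \eqref{eq:equiv}. For $W\in\g$ we have $W\xi_\ell=\xi_\ell\circ\ad_W$. So every left-invariant derivative of $\psi_r\circ\xi_\ell$ is a fixed smooth function of $\xi_\ell$, homogeneous of degree $0$, and is therefore bounded. Hence \eqref{eq:decay} is preserved too, and $\Psi_r$ maps $\F_\Lambda$ to $\F_r$.

As $\xi_\ell$ is right-$N$-invariant, $\F_r$ is an $\n$-module and $\Psi_r$ is $\n$-linear. Since $\sum_r\Psi_r=\mathrm{id}$, the $L_0$-module $\F_\Lambda$ is a direct summand of $\bigoplus_r\F_r$. So we may replace $\F_\Lambda$ by $\F_r$.

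\smallskip\noindent\texttt{Step 2} -- \emph{An invertible vector field.}
Put $Z:=Z_r$, and take $Y$ and $u$ as in Lemma \ref{lem:ideal}. We claim that $Z+iY$ is invertible on $\F_r$. It acts on $f_\ell$ as $i(\sigma_\ell+Y)$, where the function $\sigma_\ell(g):=\ell_g(Z)$ is constant along the flow of $Y$. For $f\in\F_r$, set
$$(If)_\ell(g):=-i\int_0^\infty e^{-t\sigma_\ell(g)}\,f_\ell\big(g\exp(-tY)\big)\,dt.$$
The integrand vanishes identically on the open set where $\xi_\ell(g)\notin\mathrm{supp}\,\psi_r$. Elsewhere we have $\sigma_\ell(g)\ge c\,|\ell_g|^{-k}$, by \eqref{eq:dioph}.

The left-invariant derivatives of $\sigma_\ell$ are linear in $\ell_g$. The operator $\Ad_{\exp tY}$ on $\g$ is polynomial in $t$, because $Y\in\n$. Hence, for $P$ left-invariant, $P(If)_\ell(g)$ is a finite sum of terms
$$q(\ell_g)\int_0^\infty t^b\,e^{-t\sigma_\ell(g)}\,(P'f_\ell)\big(g\exp(-tY)\big)\,dt,$$
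where the polynomial $q$, the integer $b\ge0$, and the left-invariant operator $P'$ do not depend on $\ell$ and $g$. Since $\ell_{g\exp(-tY)}=\ell_g$, estimate \eqref{eq:decay} bounds such a term by
$$C_p\,|q(\ell_g)|\,|\ell_g|^{k(b+1)-p}\qquad\text{for every }p\geq 0.$$
The norms $|\ell_g|$ are bounded below, by co-compactness of $\Gamma$. So the family $(If)_\ell$ satisfies \eqref{eq:decay}. It also satisfies \eqref{eq:equiv} and the support condition, whence $If\in\F_r$.

Applying $\sigma_\ell+Y$ to the integrand defining $(If)_\ell$ gives minus its derivative in $t$. Thus $(Z+iY)If=f$. As $I$ commutes with $Z$ and $Y$, the claim follows.

\smallskip\noindent\texttt{Step 3} -- \emph{Cartan's formula.}
On the complex
$$C^\bullet(L_0;\F_r\otimes K\otimes V)=\F_r\otimes\left(\wedge^\bullet L_0^*\otimes K\otimes V\right),$$
the element $u$ acts as $(Z+iY)\otimes1+1\otimes\nu$, where $\nu$ is nilpotent by Lemma \ref{lem:ideal}. This chain map is invertible by Step 2, and it is null-homotopic by Cartan's formula. Hence the complex is acyclic.
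\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the filtration of $L^2(X)$ by the spaces of $M_j$-invariant functions. It shows that $L^2(X)$ is the orthogonal sum of the closures of the following subspaces, each invariant under right translations:
\begin{enumerate}
\item $\F_{\Lambda_j\setminus\{0\}}$, for $j\ge1$;
\item $\F_{\{\ell\}}$, for $\ell\in\Lambda_0$ not vanishing on $[\g,\g]$;
\item $\C\chi$, for $\chi$ a unitary character of $G$ trivial on $\Gamma$.
\end{enumerate}
Indeed, the remaining $\ell\in\Lambda_0$ give the $[G,G]$-invariant functions, that is, the functions on the torus $G/\overline{\Gamma[G,G]}$.

Tensoring with $S\otimes V$, we get sub-complexes of $(\mathcal A,\delbar)$. Those of the first two kinds are acyclic, by \eqref{eq:ce}, Lemma \ref{lem:dioph}, and Proposition \ref{prop:vanish}. If $\chi\notin\Sigma$, then none of the finitely many forms $\chi_*+\mu$ vanishes on $E$. By \eqref{eq:eigen}, there is $u\in L$ such that $[\delbar,u\cdot]$ is invertible on $\chi\cdot S\otimes V$. So this sub-complex is acyclic as well.

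Fix a Hermitian product on $S\otimes V$ making the grading orthogonal. Left-invariant vector fields preserve the volume of $X$, so $\delbar{}^*$ is a left-invariant differential operator. Therefore the components of a $\delbar$-harmonic form in the above decomposition are smooth and harmonic. A harmonic form lying in an acyclic sub-complex is exact, hence zero. Thus all harmonic forms lie in $B_\Gamma$, and, by ellipticity, $GH_{\delbar}(B_\Gamma)\to GH_{\delbar}(\mathcal A)$ is surjective.

Write $\mathcal A=B_\Gamma\oplus B'$ as bi-differential complexes, with $B'$ orthogonal to $B_\Gamma$. We have shown that $GH_{\delbar}(B')=0$. The pair $(-\J,V)$ is admissible too, and has the same set $\Sigma$, so $GH_\del(B')=0$. We conclude by Lemma \ref{lem:acyclic}.
\end{proof}

\section{Applications}

From now on $V$ is trivial unless otherwise stated, and we write $GH_\sharp(X)$ for $GH_\sharp(\mathcal A)$.

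\subsection{Nilmanifolds, almost Abelian solvmanifolds, and structures of low type}
Recall that $\g$ is \emph{almost Abelian} if it has an Abelian ideal of codimension one.

\begin{cor}\label{cor:cases}
The conclusions of Theorem \ref{thm:main} hold in each of the following cases:
\begin{enumerate}
\item $G$ is nilpotent and $V$ is unipotent, in which case $B_\Gamma=\wedge^\bullet\g^*_\C\otimes V$;
\item $\J$ has type at most $1$, with $G$ and $V$ arbitrary;
\item $G$ is almost Abelian and $V$ is unipotent.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $R=0$ and $\mathcal W=\{0\}$, so \eqref{eq:closed} holds and $\Sigma=\{1\}$.

In the other cases, we may assume that \eqref{eq:closed} fails. So there is a transverse $\alpha\in R$ such that $\beta:=\J\alpha$ is not closed. The form $\beta+i\alpha$ annihilates the sub-algebra $E$. Hence the real form $d\beta=d(\beta+i\alpha)$ vanishes on $\wedge^2E$ and on $\wedge^2\overline E$. In other words, $d\beta$ is a $(1,1)$-form on the complex vector space $\g/(E\cap\g)$.

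We claim that $d\beta=\lambda\,\alpha\wedge\beta$ with $\lambda\ne0$, and that the transverse forms in $R$ are the multiples of $\alpha$. In the second case this is clear, because $\alpha$ and $\beta$ span the transverse forms, and $R$ consists of closed forms. In the third case $R=\R\alpha$, and $\ker\alpha$ is the Abelian ideal. So $d\beta$ is divisible by $\alpha$, and, being of type $(1,1)$, also by $\J\alpha$.

It follows that $\cc:=[\g,\g]\cap\ker\beta$ is an ideal, and that $\ad_A$ acts on the line $[\g,\g]/\cc$ as $-\lambda\,\alpha(A)$. This is positive for a suitable $A$, so $(\J,V)$ is admissible.
\end{proof}

Take $H=0$. It is proved in \cite{ack} that, if invariant forms compute $GH_{\delbar}$ for a left-invariant generalized complex structure on a nilmanifold, then its sufficiently small deformations are equivalent to left-invariant structures. We can now remove the hypothesis.

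\begin{cor}
Every sufficiently small deformation of an untwisted left-invariant generalized complex structure on a nilmanifold is equivalent to a left-invariant one.
\end{cor}

\subsection{The $dd^\J$-Lemma}
In the complex case, no admissibility assumption is needed in order to test the $\del\delbar$-Lemma.

\begin{cor}\label{cor:complex}
A solvmanifold with a left-invariant complex structure satisfies the $\del\delbar$-Lemma if and only if the finite-dimensional complex $B_\Gamma$ does.
\end{cor}

\begin{proof}
One implication holds because $B_\Gamma$ is a direct summand of $\mathcal A$. Conversely, if $B_\Gamma$ satisfies the $\del\delbar$-Lemma, then so does its summand $S$. Let $\alpha\in\g^*$ be closed. Then $\del\alpha^{1,0}=0$, and the $(1,1)$-form $\delbar\alpha^{1,0}=-\del\alpha^{0,1}$ is $\del\delbar$ of an invariant function, hence zero. So $\alpha^{1,0}$ is closed, \eqref{eq:closed} holds, and Theorem \ref{thm:main} applies.
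\end{proof}

The next result proves Cavalcanti's conjecture for left-invariant structures, also in the twisted case. We make no claim about non-invariant structures.

\begin{thm}\label{thm:torus}
Let $\Gamma\backslash G$ be a nilmanifold with a left-invariant $H$-twisted generalized complex structure. Then the $dd^\J$-Lemma holds if and only if $G$ is Abelian and $H=0$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:cases}, we may work in $S$. If $G$ is Abelian and $H=0$, then $D=0$ on $S$ and there is nothing to prove. Conversely, suppose that $S$ satisfies the $dd^\J$-Lemma.

By \eqref{eq:eigen} and its conjugate, the degree zero operators $[\delbar,u\cdot]$, for $u\in L$, and $\vartheta_x:=[\del,x\cdot]$, for $x\in\overline L$, are nilpotent on $S$. So they vanish on the line $S^n=\C\varphi$. Since $u\cdot\varphi=0$ and $\del\varphi=0$, this gives
$$\delbar\varphi=0\qquad\text{and}\qquad\del(x\cdot\varphi)=0\quad\text{for }x\in\overline L.$$
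In particular, $\delbar(w\cdot\varphi)=(d_Lw)\cdot\varphi$, where $d_L$ is the Chevalley-Eilenberg derivation of $\wedge^\bullet\overline L\simeq\wedge^\bullet L^*$. For $x,y\in\overline L$, the component of degree $-1$ of the identity $[\Lie_x,y\cdot]=[x,y]\cdot$ is $[\vartheta_x,y\cdot]=[x,y]\cdot$. Therefore
\begin{equation}\label{eq:bv}
\del(x\cdot y\cdot\varphi)=\vartheta_x(y\cdot\varphi)=[x,y]\cdot\varphi.
\end{equation}

Let $\mathfrak p:=\{x\in\overline L\,:\,d_Lx=0\}$. If $x,y\in\mathfrak p$, then $\delbar(x\cdot y\cdot\varphi)=0$, so \eqref{eq:bv} gives $[x,y]\in\mathfrak p$. Thus $\mathfrak p$ is a sub-algebra of $\overline L$.

For any $x\in\overline L$, the form $\delbar(x\cdot\varphi)$ is $\del$-closed. So it equals $\delbar\del\tau$ for some $\tau\in S^{n-2}$. By \eqref{eq:bv}, we have $\del\tau=y\cdot\varphi$ with $y\in[\overline L,\overline L]$, and then $x-y\in\mathfrak p$. Hence
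$$\overline L=\mathfrak p+[\overline L,\overline L].$$
The Lie algebra $\overline L$ is nilpotent, so it is generated by any subspace that maps onto its Abelianization. Thus $\mathfrak p=\overline L$, that is, $\delbar=0$ on $S$. By conjugation, $D=0$ on $S$. So $H=D1=0$ and $\g$ is Abelian.
\end{proof}

\subsection{Examples}
We first show that Corollary \ref{cor:cases} does not extend to type $2$.

\begin{ex}[Unbounded cohomology in type $2$]\label{ex:sharp}
Let $G$ be the product of the $3$-dimensional Heisenberg group and of $\mathrm{Sol}^3$, with structure equations
$$de^1=de^2=0,\quad d\beta=e^1\wedge e^2,\qquad d\alpha=0,\quad dx=\alpha\wedge x,\quad dy=-\alpha\wedge y.$$
The closed form
$$\varphi:=\exp(i\,x\wedge y)\wedge(e^1+ie^2)\wedge(\alpha+i\beta)$$
defines a left-invariant structure of type $2$, with $H=0$.

For $k\ge1$, let $N_k$ be the Heisenberg nilmanifold which is a circle bundle, with connection form $\beta$ and fibres of length $2\pi$, over an elliptic curve with $dz=e^1+ie^2$ and area $2\pi k$. Let $X_k$ be the product of $N_k$ with a compact quotient of $\mathrm{Sol}^3$. The functions $f$ on $N_k$ such that $df\equiv if\beta$ modulo $dz$ are the holomorphic sections of a line bundle of degree $k$ on the curve. They form a space of dimension $k$. For each of them,
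$$d(f\,x\wedge\varphi)=(df+f\alpha)\wedge x\wedge\varphi=0,$$
so $f\,x\wedge\varphi\in\mathcal A^2$ is $\delbar$-closed.

If this form equals $\delbar(h\varphi)=dh\wedge\varphi$, then $fx-dh$ vanishes on $E$. So $f$ is the derivative of $h$ along the vector field dual to $x$. Integrating over the second factor gives $f=0$. Hence
$$\dim GH^2_{\delbar}(X_k)\ge k.$$
No sub-complex whose dimension is bounded in terms of $(\g,\J)$ can compute these groups.
\end{ex}

\begin{ex}[The $dd^\J$-Lemma with $b_3$ odd]\label{ex:odd}
The polynomial $\lambda^3-5\lambda^2+6\lambda-1$ is irreducible over $\Q$, and has three positive roots $e^{a_1},e^{a_2},e^{a_3}$ with $a_1+a_2+a_3=0$. Its Galois group contains a $3$-cycle, which preserves the multiplicative relations among the roots and acts irreducibly on $\Q^3/\Q(1,1,1)$. Hence, for integers $m_j$,
\begin{equation}\label{eq:rel}
m_1a_1+m_2a_2+m_3a_3=0\quad\text{if and only if}\quad m_1=m_2=m_3.
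\end{equation}

Let $M\in\mathrm{SL}(3;\Z)$ be the companion matrix. Let $X$ be the product of a circle with the mapping torus of the automorphism $M\oplus M\oplus M^2\oplus{}^tM^{-2}$ of the $12$-torus. It is a completely-solvable solvmanifold. It has a left-invariant co-frame consisting of real forms $dt,ds,x_j,y_j$ and complex forms $w_j,\overline w_j$, for $j\in\{1,2,3\}$, such that
$$dw_j=a_j\,dt\wedge w_j,\qquad dx_j=2a_j\,dt\wedge x_j,\qquad dy_j=-2a_j\,dt\wedge y_j.$$
The closed form
$$\varphi:=\exp\Big(i\,dt\wedge ds+i\sum_jx_j\wedge y_j\Big)\wedge w_1\wedge w_2\wedge w_3$$
defines a structure of type $3$, with $H=0$. Here $R=\R\,dt$, and $E$ contains $\del_t$ and $\del_s$. So $R$ contains no non-zero transverse form, and Theorem \ref{thm:main} applies. All weights are real, so $\Sigma=\{1\}$ and $B_\Gamma=S$.

On $S$ we have $d=dt\wedge\delta$, where $\delta:=\Lie^0_{\del_t}$ is a diagonalizable derivation. Since $\delta\varphi=0$, it preserves the grading. The element $u:=\del_t-i\,ds$ lies in $L$ and has $\Lie_u=\delta$, so
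$$\delta=[\delbar,u\cdot]=[\del,\overline u\cdot].$$
Thus $S=\ker\delta\oplus\imm\delta$, where both differentials vanish on the first summand and are exact on the second. By Lemma \ref{lem:acyclic} and Theorem \ref{thm:main}, the manifold $X$ satisfies the $dd^\J$-Lemma, and $H^\bullet_{dR}(X;\C)\simeq\ker\delta$.

By \eqref{eq:rel}, the non-constant monomials in $w_j,\overline w_j,x_j,y_j$ of degree at most $3$ lying in $\ker\delta$ are the following. In degree $2$, there are the three forms $x_j\wedge y_j$. In degree $3$, there are the thirteen forms
$$w_j\wedge\overline w_j\wedge y_j,\qquad x_1\wedge x_2\wedge x_3,\qquad y_1\wedge y_2\wedge y_3,\qquad v_1\wedge v_2\wedge v_3\ \text{ with }v_j\in\{w_j,\overline w_j\}.$$
Taking $dt$ and $ds$ into account, we get $b_3(X)=13+2\cdot3=19$. In particular, $X$ has the homotopy type neither of a compact complex manifold satisfying the $\del\delbar$-Lemma, nor of a compact symplectic manifold satisfying the Hard Lefschetz Condition.
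\end{ex}

\end{document}
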